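# Routing Through Informational Bottlenecks: A Short Proof for Two-Unicast Networks with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid, Shomorony and Calderbank showed that the sum degrees of freedom (DoF) of a layered two-unicast wireless network with delayed channel state information at the transmitters (CSIT) can equal $2$ or any number of the form $2(1-1/k)$. We give a short, self-contained proof of this theorem. We attain the values on networks where routing with a fixed schedule is optimal, so the scheme uses no CSIT and cancels no interference. We derive the matching bottleneck bound from a one-slot entropy inequality and the chain rule, without an auxiliary broadcast channel or a theorem on feedback capacity.

## I. Introduction

The capacity of a wireless network with several information flows is unknown in general, even when there are only two flows. The degrees of freedom, which measure how capacity grows with the logarithm of the transmit power, are more tractable. For layered two-unicast networks with instantaneous CSIT, Shomorony and Avestimehr [3] proved that the only nonzero values of the sum DoF are $1$, $3/2$ and $2$.

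Under fast fading, however, transmitters learn the channel only after it has changed. Maddah-Ali and Tse [4] showed that such outdated knowledge can still increase the DoF of a broadcast channel, and Wang and Diggavi [5] determined when it lets a two-unicast network exceed one DoF. Vahid, Shomorony and Calderbank [1] then found that two-unicast networks with delayed CSIT have infinitely many sum DoF values.

The proof in [1] has two parts. The converse simulates a network containing an *$m$-bottleneck node* on a physically degraded multi-antenna broadcast channel, using shared randomness that is later removed. It then applies El Gamal's feedback theorem [6] and a converse for that channel without CSIT. In the achievability scheme, relays reconstruct and retransmit past interference. Vahid [2] sharpened the outer bound by replacing $m$ with the rank of a transfer matrix, and kept this architecture.

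In this paper, we simplify both parts. First, we change the network. Each relay that interferes with a bottleneck node gets a private link to the next layer. All these relays can then send their data in a single slot, and time-sharing meets the outer bound. Second, we prove the outer bound inside the original network. A single quantity, the interference entropy at the bottleneck node, is subtracted from one rate and bounds the other.

Several ingredients come from earlier work. Bottleneck nodes, their bound, and the idea of placing two of them in series are due to [1], as is the comparison of a layer with $m$ independent copies of the bottleneck node. Vaze and Varanasi [7] introduced the slot-by-slot comparison of statistically equivalent outputs as a substitute for the feedback theorem. Our key hop is a sparse, distributed analogue of the interference channel with one single-antenna pair and one $m$-antenna pair. For that channel, time-sharing is DoF-optimal under Rayleigh fading with no CSIT [8] and with delayed CSIT [7]. We do not invoke any of these results in our proofs.

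## II. Problem Setting

We use the model of [1]. The nodes of a directed graph are partitioned into layers $\mathcal V_1=\{s_1,s_2\},\mathcal V_2,\dots,\mathcal V_r=\{d_1,d_2\}$, and each edge goes from one layer to the next. Let $\mathcal I(v)$ be the set of parents of $v$. At time $t$, node $v$ transmits $X_v[t]\in\mathbb R$ and receives
$$
Y_v[t]=\sum_{u\in\mathcal I(v)} g_{u,v}[t]\,X_u[t]+Z_v[t].
$$
The noises are i.i.d. standard Gaussian. The gains are independent across edges and i.i.d. in time. Each gain has a density and finite variance, and different edges may have different laws.

Source $s_i$ has a uniform message $W_i$ of rate $R_i$ for $d_i$. Messages, gains and noises are mutually independent. Under delayed CSIT, $X_v[t]$ may depend on the past received signals of $v$, on all gains before time $t$, on the current gains of the edges entering $v$, and on $W_i$ if $v=s_i$. Over a block of length $n$, every node satisfies $\frac1n\sum_t E X_v[t]^2\le P$. Each destination decodes from its received signals and the gains it knows.

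A pair $(D_1,D_2)$ is achievable if there are achievable rates with $R_i(P)/(\frac12\log P)\to D_i$ as $P\to\infty$. The sum DoF $D_\Sigma$ is the supremum of $D_1+D_2$ over such pairs.

Logarithms are in base $2$, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $Y^t=(Y[1],\dots,Y[t])$. Besides Fano's inequality and the basic rules for entropy, we use two textbook facts [9].

* **Gaussian bound.** If each coordinate of $T\in\mathbb R^q$ has second moment at most $1+\sigma$, and $Z\in\mathbb R^q$ is standard Gaussian, then $h(T)-h(Z)\le\frac q2\log(1+\sigma)$.
* **Single-link coding.** On a link $Y=gX+Z$ with power $P$ and i.i.d. gains known only to the receiver, every rate below $E\,\frac12\log(1+g^2P)$ is achievable.

## III. Main Results

We prove the main theorem of [1], which is also Theorem 1 of [2].

**Theorem 1.** *For every element $D$ of*
$$
\mathcal S=\left\{2\left(1-\tfrac1k\right):k=1,2,\dots\right\}\cup\{2\},
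$$
*some layered two-unicast network with delayed CSIT has $D_\Sigma=D$.*

Our networks work for every choice of fading laws allowed in Section II.

For each $m\ge1$, we construct a network in which
$$
mD_1+D_2\le m\qquad\text{and}\qquad D_1+mD_2\le m, \tag{1}
$$
and in which routing achieves $D_1=D_2=m/(m+1)$. The inequalities come from the bottleneck bound of [1], which we reprove for arbitrary layered networks in Section V. We first illustrate both directions on a single hop.

## IV. Motivating Example

Consider a hop in which flow 1 uses a link $u\to v$ and flow 2 uses $m$ parallel links $b_j\to b_j'$. Every $b_j$ also interferes at $v$.

In one slot, we can send either one symbol of flow 1 or $m$ symbols of flow 2. The hop can therefore carry any pair with $D_1+D_2/m\le1$ by time-sharing.

Informally, nothing better is possible because the nodes $b_j$ choose their signals before learning the current gains to $v$. Any independent redrawing of these gains would thus cause the same amount of interference on average. Since $m$ redrawings reveal all $m$ signals up to noise, the interference at $v$ carries at least a $1/m$ share of their information. The next section makes this precise.

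## V. Bottleneck Nodes

**Definition 1** ([1]). A node $v$ is an *$m$-bottleneck node for $d_i$* if every path from a source to $d_i$ contains $v$, and some set $\mathcal M\subseteq\mathcal I(v)$ of size $m$ meets every path from $s_{3-i}$ to a destination.

**Theorem 2** ([1]). *If a network with delayed CSIT has an $m$-bottleneck node for $d_i$, then every achievable pair satisfies $mD_i+D_{3-i}\le m$.*

The proof rests on an inequality for a single slot. Let $X\in\mathbb R^m$ satisfy $E\|X\|^2\le p$, and let $U$ be any random variable. For a fixed matrix $A$ with $m$ columns, define
$$
J(A)=I(X;AX+Z\mid U)=h(AX+Z\mid U)-h(Z),
$$
where $Z$ is a standard Gaussian vector independent of $(X,U)$. Thus $J$ is a deterministic function of $A$.

**Lemma 1.** *Let $F$ be a random $q\times m$ matrix and $f$ a random row vector of length $m$, both with finite second moments. Suppose that the entries of $f$ are independent and have densities. Then*
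$$
E\,J(F)\le m\,E\,J(f)+\varphi(p),
$$
*where $\varphi$ depends only on the laws of $F$ and $f$, is concave and nondecreasing, and satisfies $\varphi(p)=o(\log p)$ as $p\to\infty$.*

*Proof.* Fix a $q\times m$ matrix $A$ and an invertible $m\times m$ matrix $B$ with rows $B_1,\dots,B_m$. Let $Y=AX+Z$ and $Y'=BX+Z'$, with independent noises. Then
$$
J(A)\le I(X;Y,Y'\mid U)=J(B)+h(Y\mid Y',U)-h(Z).
$$
Subadditivity of entropy gives $J(B)\le\sum_jJ(B_j)$. Moreover, $h(Y\mid Y',U)$ is at most the entropy of each of the vectors
$$
Y=Z+AX\qquad\text{and}\qquad Y-AB^{-1}Y'=Z-AB^{-1}Z'.
$$
Their coordinates have second moments at most $1+\|A\|^2p$ and $1+\|A\|^2\|B^{-1}\|^2$, respectively. By the Gaussian bound,
$$
J(A)\le\sum_{j=1}^mJ(B_j)+\frac q2\log\Big(1+\|A\|^2\min\{p,\|B^{-1}\|^2\}\Big). \tag{2}
$$

Now let $G$ be independent of $F$, with $m$ independent rows distributed as $f$. Its entries have a joint density, so it is invertible almost surely. Averaging (2) over $(A,B)=(F,G)$ proves the inequality with
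$$
\varphi(p)=\frac q2\,E\log\Big(1+\|F\|^2\min\{p,\|G^{-1}\|^2\}\Big).
$$
The integrand is concave and nondecreasing in $p$, and it is bounded in $p$ for almost every $(F,G)$. For $p\ge2$, its ratio to $\log p$ is at most the integrable variable $1+\log(1+\|F\|^2)$. Dominated convergence gives $\varphi(p)/\log p\to0$. ∎

*Proof of Theorem 2.* Take $i=1$, let the bottleneck node $v$ lie in $\mathcal V_{\ell+1}$, and consider a sequence of codes achieving $(R_1,R_2)$. We may silence every node that has no path to a destination.

Let $K[t]$ be the matrix of gains from $\mathcal V_\ell$ to $\mathcal V_{\ell+1}$, with zeros for missing edges. Let $Y[t]$ and $Z[t]$ be the vectors of received signals and noises in $\mathcal V_{\ell+1}$. Let $\Omega$ collect all other gains and noises over the whole block, together with any random seeds used by the nodes. Set
$$
U_t=(W_1,\Omega,K^{t-1},Y^{t-1}).
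$$
The hypotheses enter through three observations.

**(a)** The signals sent by $\mathcal V_\ell$ at time $t$ are functions of $(U_t,W_2)$, because CSIT is delayed. The pair $(K[t],Z[t])$ is independent of $(U_t,W_2)$.

**(b)** The signals sent by $\mathcal V_\ell\setminus\mathcal M$ at time $t$ are functions of $U_t$. Indeed, by the definition of $\mathcal M$, each of these nodes is silent or unreachable from $s_2$.

**(c)** The observations of $d_2$ are functions of $(\Omega,K^n,Y^n)$. Since every path from a source to $d_1$ contains $v$, those of $d_1$ are functions of $(\Omega,K^n,Y_v^n)$ and the noises in $\mathcal V_{\ell+1}\setminus\{v\}$. These noises are independent of $(W_1,\Omega,K^n,Y_v^n)$. Fano's inequality therefore gives, with $\epsilon_n\to0$,
$$
n(R_1-\epsilon_n)\le I(W_1;K^n,Y_v^n\mid\Omega),\qquad
n(R_2-\epsilon_n)\le I(W_2;K^n,Y^n\mid W_1,\Omega).
$$

Let $J_t$ be the function $J$ for the input $X_{\mathcal M}[t]=(X_u[t])_{u\in\mathcal M}$ and for $U=U_t$. Put $p_t=E\|X_{\mathcal M}[t]\|^2$. Let $F$ consist of the columns of $K[t]$ indexed by $\mathcal M$, and let $f$ be the row of $F$ indexed by $v$. Their laws do not depend on $t$. Since $\mathcal M\subseteq\mathcal I(v)$, they satisfy the hypotheses of Lemma 1.

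By (b), given $(U_t,K[t])$ we can subtract the contribution of $\mathcal V_\ell\setminus\mathcal M$ from $Y[t]$. By the independence in (a), it follows that
$$
\begin{aligned}
h(Y[t]\mid U_t,K[t])-h(Z[t])&=E\,J_t(F),\\
h(Y_v[t]\mid U_t,K[t])-h(Z_v[t])&=E\,J_t(f)=:\lambda_t .
\end{aligned}
$$
Thus $\lambda_t$ measures the interference at $v$ in slot $t$.

We now expand both bounds in (c) by the chain rule. By (a), $K[t]$ itself gives no information about the messages, so it can be moved into the conditioning. For the second flow,
$$
\begin{aligned}
n(R_2-\epsilon_n)&\le\sum_tI(W_2;Y[t]\mid U_t,K[t])\\
&=\sum_tE\,J_t(F)\;\le\; m\sum_t\lambda_t+n\varphi(mP).
\end{aligned}\tag{3}
$$
The last step uses Lemma 1, Jensen's inequality and $\frac1n\sum_tp_t\le mP$. For the first flow,
$$
\begin{aligned}
n(R_1-\epsilon_n)&\le\sum_tI(W_1;Y_v[t]\mid\Omega,K^t,Y_v^{t-1})\\
&\le\sum_t\big[h(Y_v[t])-h(Y_v[t]\mid U_t,K[t])\big]\\
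&\le\frac n2\log(1+cP)-\sum_t\lambda_t ,
\end{aligned}\tag{4}
$$
where $c=|\mathcal V_\ell|\,E\|K[1]\|^2$. The second line holds because conditioning reduces entropy. The third uses the Gaussian bound and Jensen's inequality, since (a) and Cauchy–Schwarz give $\frac1n\sum_tE\,Y_v[t]^2\le1+cP$.

Adding $m$ times (4) to (3) cancels the $\lambda_t$. Letting $n\to\infty$, we obtain
$$
mR_1+R_2\le\frac m2\log(1+cP)+\varphi(mP).
$$
Divide by $\frac12\log P$ and let $P\to\infty$. ∎

## VI. Proof of Theorem 1

A network without edges has $D_\Sigma=0$, which is the case $k=1$. The network with only the edges $s_1\to d_1$ and $s_2\to d_2$ consists of two separate links with one DoF each, so it has $D_\Sigma=2$.

For $k\ge2$, put $m=k-1$. Let $\mathcal N_m$ be the six-layer network formed by the paths $\mathcal P_j$ and $\mathcal Q_j$ below and the cross edges $b_j\to v_1$ and $a_j\to v_2$, for $j=1,\dots,m$:
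$$
\begin{array}{rccccccccccc}
\mathcal P_j:& s_1&\to&u_1&\to&v_1&\to&a_j&\to&a_j'&\to&d_1\\
&&&&\nearrow&&&&\searrow&&&\\
\mathcal Q_j:& s_2&\to&b_j&\to&b_j'&\to&u_2&\to&v_2&\to&d_2
\end{array}
$$
Nodes without the index $j$ are shared by all $m$ paths in their row.

**Converse:** Every path from a source to $d_1$ contains $v_1$, and every path from $s_2$ to a destination contains one of the parents $b_1,\dots,b_m$ of $v_1$. Hence $v_1$ is an $m$-bottleneck node for $d_1$. Likewise, $v_2$ is an $m$-bottleneck node for $d_2$, with $\mathcal M=\{a_1,\dots,a_m\}$. Theorem 2 gives both inequalities in (1), and adding them gives $D_\Sigma\le2m/(m+1)$.

**Transmission strategy:** Divide time into frames of $m+1$ slots, numbered $0,\dots,m$.

* In slot $0$, use the $2m$ edges $a_j\to a_j'$ and $b_j\to b_j'$.
* In slot $j\ge1$, use the remaining edges of $\mathcal P_j$ and $\mathcal Q_j$.

A node is silent unless one of its outgoing edges is in use.

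No intended receiver hears interference. In slot $0$, each intended receiver has only one parent. In slot $j\ge1$, the cross edges carry nothing, because the nodes $a_1,\dots,a_m,b_1,\dots,b_m$ are silent. The only nodes besides $v_1$ and $v_2$ that can have several parents are $d_1$ and $u_2$, and they hear only $a_j'$ and $b_j'$, respectively.

Each of the $2m$ paths therefore has one interference-free use of each of its edges per frame. Split each message equally among its $m$ paths, and let every relay decode and forward, advancing packets by one hop per coding block. The four blocks needed to fill the pipeline are negligible over many blocks. By single-link coding and a union bound, all rates
$$
R_1=R_2<\frac m{m+1}\,C(P),\qquad C(P)=\min_{\text{edges }e}E\,\tfrac12\log(1+g_e^2P),
$$
are achievable. Since each $g_e$ is nonzero almost surely, Fatou's lemma gives $\liminf_{P\to\infty} C(P)/(\frac12\log P)\ge1$. Thus $D_1=D_2=m/(m+1)$ is achievable, and
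$$
D_\Sigma=\frac{2m}{m+1}=2\left(1-\frac1k\right). \qquad ∎
$$

## VII. Discussion

We close with two questions that the construction answers directly.

*1) Does the infinite set of values depend on exploiting delayed CSIT?* It does not. Our scheme uses channel knowledge only at the receivers, and the converse still holds when the transmitters know less. The same networks therefore attain every value in $\mathcal S$ with no CSIT.

*2) Does $\mathcal S$ contain every possible sum DoF?* It does not. Modify $\mathcal N_m$ to have $m_1$ links $b_j\to b_j'$ and $m_2$ links $a_j\to a_j'$. Theorem 2 gives
$$
D_1+D_2/m_1\le1,\qquad D_1/m_2+D_2\le1 .
$$
Routing achieves every nonnegative pair satisfying these bounds, because the hops can be scheduled separately. In the second hop, $u_1$ transmits for a fraction $D_1$ of the time, and all the $b_j$ transmit together for a disjoint fraction $D_2/m_1$. The fourth hop is symmetric. In the other hops the flows do not interact, and the links of flow $i$ share a fraction $D_i\le1$ of the time equally.

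For $(m_1,m_2)=(2,3)$, the best pair is $(3/5,4/5)$. Hence $D_\Sigma=7/5$, which is not in $\mathcal S$.

We have not addressed the rank refinement of Theorem 2 in [2], which is not needed for Theorem 1.
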